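\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\ot}{\otimes}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\RHom}{\operatorname{RHom}}
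\newcommand{\REnd}{\operatorname{REnd}}
\newcommand{\sRHom}{R\mathcal{H}om}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Spec}{\operatorname{Spec}}

\begin{document}

\title{A derived converse to Beilinson--Bernstein localization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that if the derived category of $\D$-modules on a smooth complex projective variety is equivalent to the derived category of some ring, then the variety is Fano and its tangent bundle is nef and big. By the recently announced solution of the Campana--Peternell conjecture, this characterizes flag varieties. The main step is that a tilting complex of $\D$-modules remains without positive self-extensions modulo almost every prime.

\medskip
\noindent\textbf{Keywords.} Beilinson--Bernstein localization, tilting complex, nef tangent bundle
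\end{abstract}

\section{Introduction}

\subsection{}
Let $X$ be a smooth complex projective variety, let $\lambda\in\Pic(X)\ot\C$, and let $\D^\lambda_X$ be the sheaf of $\lambda$-twisted differential operators. For the flag manifold of a semi-simple group, Beilinson and Bernstein proved two localization theorems. If $\lambda$ is regular and dominant, then $\Gamma$ identifies $\D^\lambda_X$-modules with modules over $\Gamma(\D^\lambda_X)$, \cite{BB81}. If $\lambda$ is only regular, then $R\Gamma$ is still an equivalence of derived categories, \cite{BB83}.

The converse of the first theorem, that a projective $\D$-affine variety is a flag variety, was a long-standing problem. Thomsen, \cite{Ths97}, solved it for toric varieties, and Rumynin, \cite{Rum}, and Langer, \cite{Lan}, for surfaces. Two very recent preprints, \cite{DF} and \cite{DC}, show that a projective $\D$-affine variety is Fano with nef tangent bundle. This reduces the problem to the conjecture of Campana and Peternell, \cite{CP91}, a proof of which is announced in \cite{Con}.

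\medskip

\noindent Here we treat the converse of the second theorem. There is then no reason to prefer $\D_X^\lambda$ to other generators, so we ask: \emph{for which $X$ is the derived category of $\D^\lambda_X$-modules the derived category of a ring?} The same question for coherent sheaves has many positive instances, among them all rational surfaces. We show in Theorem \ref{main} that for $\D$-modules $X$ must be Fano with nef and big tangent bundle. No relation between the equivalence and the functor $\Gamma$ is assumed, and it is enough to have a compact generator without self-extensions of positive degree.

Theorem \ref{main} does not depend on \cite{DF}, \cite{DC} or \cite{Con}. Together with \cite{Con} it gives the complete answer: $X$ must be a flag variety, Corollary \ref{flag}. In dimension at most five this answer follows from published results.

\subsection{}
The $\D$-affine case, which is the case of a \emph{projective} generator $\D_X$, is due to \cite{DF} and \cite{DC}. In that case every local differential operator is a combination of global ones with functions as coefficients on the right, see \cite{DF}. For a general tilting complex nothing of this kind is at hand, and its cohomology sheaves need not be locally projective. Let us explain what we do instead.

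In characteristic $p$, $\D$-modules are modules over an Azumaya algebra on the cotangent bundle, by Bezrukavnikov, Mirkovi\'c and Rumynin, \cite{BMR}. There a tilting complex produces many functions on $T^*X$, and the positivity of $T_X$ follows, Corollary \ref{cotangent}.

The difficulty is to get to characteristic $p$. Extension groups between coherent $\D$-modules are not finitely generated over the base ring. Such a group can vanish over $\C$ and be non-zero in \emph{every} positive characteristic, Example \ref{elliptic}. Theorem \ref{spread} shows that this cannot happen for the positive self-extensions of a generator. Its proof is modelled on the finiteness arguments for dg algebras of To\"en and Vaqui\'e, \cite{TV}, and To\"en, \cite{Toe}. In our situation the required finiteness comes from an elementary lemma on Ore extensions.

\subsection{}
Section \ref{applications} contains the consequences. Besides the characterization of flag varieties, we get a non-vanishing theorem for the cohomology of differential operators on vector bundles, and we determine which cotangent bundles carry a tilting complex. We do not treat non-complete varieties, nor twists which do not come from $\Pic(X)\ot\C$.

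\section{Preliminaries}

This section sets up the language and recalls the standard facts on perfect complexes.

\subsection{Notations}
A variety is an integral quasi-projective scheme over an algebraically closed field. A flag variety is a quotient $G/P$ of a semi-simple group by a parabolic subgroup. For $X$ smooth and projective, $\zeta$ is the tautological line bundle on the space $\mathbb P(T_X)$ of rank one quotients of $T_X$. We call $T_X$ nef, or big, if $\zeta$ is.

Let $X$ be smooth over a noetherian ring $S$. By $\D_X$ we mean the sheaf generated by functions and vector fields, without divided powers. For line bundles $L_j$ and scalars $\lambda_j\in S$ we have the twisted sheaf $\D^\lambda_X$, $\lambda=\sum\lambda_jL_j$. It is isomorphic to $\D_X$ on any open set where the $L_j$ are trivial. If the $\lambda_j$ are images of integers, then $\D^\lambda_X=L\ot\D_X\ot L^{-1}$ for a line bundle $L$.

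Gradings are cohomological. A complex or dg algebra is \emph{connective} if it has no cohomology in positive degrees. Tensor products and pullbacks of complexes are derived, and a subscript denotes extension of scalars.

\subsection{Perfect complexes}\label{perfect}
Let $\cR$ be $\cO_X$, $\D_X^\lambda$, an Azumaya algebra, or an opposite or external product of such. Let $B$ be a dg $S$-algebra, which we take to be K-flat over $S$. Denote by $D(B\ot_S\cR)$ the derived category of sheaves of dg modules with quasi-coherent cohomology. For $B=S$ this is also the derived category of the abelian category $\Mod(\cR)$ of quasi-coherent $\cR$-modules. We use the following facts, see \cite{Nee96}, \cite{BvdB}, \cite{Kel94} and \cite[Lemma 2.10]{TV}.

\begin{enumerate}
\item[(P1)] An object is compact iff its sections over the members of a finite affine cover are perfect dg modules. Such objects are called \emph{perfect}. If $\cG$ is a perfect generator of $D(\cO_X)$, then the object induced from $\cG$ is a perfect generator of $D(B\ot_S\cR)$.
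\item[(P2)] If $\cT$ is a perfect generator, then the perfect objects form the thick subcategory generated by $\cT$, and $\RHom(\cT,\ )$ is an equivalence with the derived category of right dg modules over $\REnd(\cT)$. An external product of perfect generators is a perfect generator.
\item[(P3)] The category of perfect objects commutes with filtered colimits of the base ring. For $\cM$ perfect, $\RHom(\cM,\ )$ commutes with extension of scalars.
\end{enumerate}

\begin{defin}
A \emph{silting object} is a perfect generator $\cT$ such that $\REnd(\cT)$ is connective. It is \emph{tilting} if also $\Ext^i(\cT,\cT)=0$ for $i<0$.
\end{defin}

\begin{lem}\label{top}
Let $B$ be a connective dg $S$-algebra and $N$ a perfect dg $B$-module.

i) The cohomology of $N$ is bounded above, and its top non-zero group is finitely generated over $H^0(B)$.

ii) Assume that $S$ is a domain with fraction field $K$ and that $N_K$ is connective. Then $N[1/s]$ is connective for some $0\neq s\in S$.
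\end{lem}
\begin{proof}
Boundedness is clear. The complex $N\ot_BH^0(B)$ is perfect over the ring $H^0(B)$ and has the same top cohomology as $N$. This gives i). In ii), if the top cohomology lies in positive degree, then it is $S$-torsion. By i) it is killed by a single $s\neq 0$. Invert $s$ and repeat.
\end{proof}

\section{Silting objects over an Azumaya algebra}\label{azumaya}

In this section $k$ is an uncountable algebraically closed field of any characteristic, $Y$ is a smooth variety over $k$, and $\cA$ is an Azumaya algebra on $Y$. We assume that $D(\cA)$ has a silting object $\cT$, and show that $Y$ then has many functions. Put
$$A:=\REnd(\cT),\qquad \cE:=\sRHom_\cA(\cT,\cA).$$
Thus $\cE$ is a perfect generator of $D(\cA^{op})$. It is perfect over $\cO_Y$, and $A$ acts on it. Since $\cT$ generates, the derived fibre of $\cE$ at every closed point is non-zero.

\subsection{Curves}

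\begin{lem}\label{finite}
A dg $A$-module whose total cohomology is finite dimensional is perfect.
\end{lem}
\begin{proof}
Write the module as $N=\RHom(\cT,\cM)$. The diagonal bimodule $\cA$ is coherent on the smooth variety $Y\times Y$, hence perfect over $\cA\boxtimes\cA^{op}$. By (P2) it lies in the thick subcategory generated by $\cT\boxtimes\cE$. Convolving with $\cM$ shows that $\cM$ lies in the thick subcategory generated by $\cT\ot_kN$. So $\cM$ is perfect.
\end{proof}

\begin{lem}\label{curves}
Let $W\to Y$ be a finite morphism from a smooth variety. There is a dense open $W^\circ\subseteq W$ with the following property. If $C\subseteq W$ is a closed irreducible curve which meets $W^\circ$, and every function in $\cO(W)$ is constant on $C$, then $C$ is complete.
\end{lem}
\begin{proof}
Let $\cE_W$ be the pullback of $\cE$. Let $W^\circ$ be the open set where all its cohomology sheaves are locally free. Not all of them vanish there. Let $\cH=\cH^i(\cE_W)$ be the highest one of positive rank.

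An element $a\in H^0(A)$ acts on $\cH$ modulo torsion, a sheaf which is locally free outside codimension two. Hence the characteristic polynomial of $a$ on $\cH|_{W^\circ}$ has its coefficients in $\cO(W)$.

Assume that $C$ is not complete. Its normalization $\widetilde C$ is then affine, and the map $\nu:\widetilde C\to Y$ is finite. The $\cA$-module $\cA\ot\nu_*\cO_{\widetilde C}$ is coherent, so
$$N:=\RHom(\cT,\cA\ot\nu_*\cO_{\widetilde C})=R\Gamma(\widetilde C,\nu^*\cE)$$
is a perfect $A$-module. Each $H^j(N)$ is finitely generated over $\cO(\widetilde C)$. Because $C$ meets $W^\circ$, the module $H^j(N)$ is torsion for $j>i$, and
$$H^i(N)\ot_{\cO(\widetilde C)}k(C)=\cH\ot k(C)\neq0 .$$
Since $A$ is connective, $N$ can be truncated as an $A$-module. The truncation $\tau_{>i}N$ has finite dimensional cohomology, so it is perfect by Lemma \ref{finite}. Hence $\tau_{\le i}N$ is perfect, and $H^i(N)$ is finitely generated over $H^0(A)$ by Lemma \ref{top}.

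Let $\Omega$ be an algebraic closure of $k(C)$. Choose a simple quotient $V$ of $\cH\ot\Omega$ as a module over $H^0(A)\ot_k\Omega$, and let $\overline A$ be the image of $H^0(A)$ in $\End_\Omega(V)$. Functions on $W$ are constant on $C$, so all eigenvalues of elements of $\overline A$ lie in $k$.

By Burnside's theorem $\overline A$ contains an $\Omega$-basis $a_1,\dots,a_r$ of $\End_\Omega(V)$. The map $a\mapsto(\operatorname{tr}(aa_j))_j$ embeds $\overline A$ into $k^r$. Therefore the image of $H^i(N)$ in $V$, being finitely generated over $\overline A$, is finite dimensional over $k$. But this image is a non-zero torsion free $\cO(\widetilde C)$-module. This is a contradiction.
\end{proof}

\subsection{Functions}

\begin{proposition}\label{functions}
If the canonical bundle of $Y$ is trivial, then $\cO(Y)$ has transcendence degree $\dim Y$.
\end{proposition}
\begin{proof}
Let $t_1,\dots,t_m\in\cO(Y)$ be a transcendence basis, and assume that $d:=\dim Y-m>0$. Let $Y^\circ$ be given by Lemma \ref{curves} for $W=Y$. Let $F$ be the scheme theoretic fibre of $t:Y\to\mathbb A^m$ over a very general point $y$. Then:
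\begin{itemize}
\item $F$ is non-empty of pure dimension $d$, and each of its components meets $Y^\circ$;
\item each element of a countable spanning set of $\cO(Y)$ takes finitely many values on $F$, because it is algebraic over $k(t)$.
\end{itemize}
So all functions on $Y$ are constant on each irreducible curve in $F$.

Suppose that a component of $F$ is not complete. In a projective closure of it, join a boundary point to a point of $Y^\circ$ by an irreducible curve. The part of this curve in $Y$ contradicts Lemma \ref{curves}. Thus $F$ is proper. It is cut out by the regular sequence $t_j-y_j$, so its dualizing sheaf is trivial.

Put $\cK:=\sRHom_\cA(\cT,\cT)$. The reduced trace identifies $\cA$ with its $\cO_Y$-dual as a bimodule, so the perfect complex $\cK$ is isomorphic to its $\cO_Y$-dual. Serre duality gives
$$H^d(F,\cK|_F)^*\cong H^0(F,\cK|_F)=\End(\cT|_F)\neq0 .$$
On the other hand, $R\Gamma(F,\cK|_F)$ is the Koszul complex of the $t_j-y_j$ on $R\Gamma(\cK)=A$. It is an iterated extension of shifts $A[j]$ with $j\ge0$, hence connective. This contradicts $d>0$.
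\end{proof}

\begin{cor}\label{cotangent}
Let $X$ be a smooth projective variety over $k$ of dimension $n>0$, and let $\cA$ be an Azumaya algebra on $T^*X$. If $D(\cA)$ has a silting object, then $T_X$ is nef and big.
\end{cor}
\begin{proof}
Suppose that $T_X$ is not nef. Then there are a finite map $\gamma:Z\to X$ from a smooth projective curve and a line bundle quotient $\gamma^*T_X\to Q$ with $\deg Q<0$. The surface $W:=\Spec_Z\operatorname{Sym}(Q)$ maps finitely to $T^*X$, and
$$\cO(W)=\bigoplus_{j\ge0}H^0(Z,Q^j)=k.$$
But $W$ is covered by closed affine lines, the fibres of $W\to Z$. This contradicts Lemma \ref{curves}.

By Proposition \ref{functions}, the ring $\cO(T^*X)=\bigoplus_jH^0(\mathbb P(T_X),\zeta^j)$ has transcendence degree $2n$. This says that $\zeta$ is big.
\end{proof}

\section{Reduction modulo $p$}

We now show that a silting complex of $\D$-modules stays silting after reduction. The following example shows that the generating property has to enter the proof.

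\begin{example}\label{elliptic}
Let $X$ be an elliptic curve, $L$ a line bundle of degree one, and $\D_L:=L\ot\D_X\ot L^{-1}$. In the spectral sequence of the order filtration, the differential $H^0(T_X^j)\to H^1(T_X^{j-1})$ is multiplication by $\pm j$. Hence, over $\C$, we have $R\Gamma(\D_L)=\C$, and the $\D_X$-module $\D_X\ot L^{-1}$ has no self-extensions.

In characteristic $p$, $\D_L$ is an Azumaya algebra on $T^*X^{(1)}=X^{(1)}\times\mathbb A^1$. Its restriction to $X^{(1)}\times 0$ has non-zero $H^1$ by Serre duality, and this group is a quotient of $H^1(X,\D_L)$. So $H^1(X,\D_L)\neq0$ for every $p$.
\end{example}

\subsection{Ore extensions}
Let $S$ be a domain with fraction field $K$. Let $R$ be a dg $S$-algebra and $\delta$ an $S$-linear derivation of degree zero which commutes with the differential $d$. Put $R':=R[\partial;\delta]$, so that $\partial r=r\partial+\delta(r)$. For a dg $R'$-module $M$ there is the exact sequence
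\begin{equation}\label{ore}
0\to R'\ot_RM\xrightarrow{\ r\ot m\ \mapsto\ r\partial\ot m-r\ot\partial m\ }R'\ot_RM\to M\to0 .
\end{equation}

\begin{lem}\label{orelemma}
Let $M$ be a dg $R'$-module.

i) If $M$ is perfect over $R$, then it is perfect over $R'$.

ii) If $M$ is perfect over $R'$ and $M_K$ is perfect over $R_K$, then $M[1/s]$ is perfect over $R[1/s]$ for some $0\neq s\in S$.
\end{lem}
\begin{proof}
i) follows from \eqref{ore}, since $R'$ is free over $R$.

For ii) we may replace $M$ by $M\oplus M[1]$. By Thomason's theorem on dense subcategories, \cite{Thm97}, there is then a finitely generated semi-free $R_K$-module $P$ with an $R_K$-linear quasi-isomorphism $u:P\to M_K$. We transport the action of $\partial$ to $P$.

Call a map $\theta:P\to P$ of degree zero $\delta$-linear if $\theta(rx)=r\theta(x)+\delta(r)x$. Using a basis, choose one such map $\theta_0$. Then $c:=[d,\theta_0]$ and $w:=u\theta_0-\partial u$ are $R_K$-linear, and they satisfy $[d,c]=0$ and $[d,w]=uc$. The map of complexes
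$$u_*:\Hom_{R_K}(P,P)\to\Hom_{R_K}(P,M_K)$$
is a quasi-isomorphism. So there are $R_K$-linear maps $\eta$ and $h$ with $[d,\eta]=c$ and $w-u\eta=[d,h]$. Now $\theta:=\theta_0-\eta$ is a $\delta$-linear chain map, and
$$u\theta-\partial u=[d,h].$$

Letting $\partial$ act by $\theta$ makes $P$ a dg $R'_K$-module. The cone of the first map in \eqref{ore}, formed for $P$, maps quasi-isomorphically to $P$. By means of $u$ and $h$ it also maps $R'_K$-linearly to $M_K$. This second map restricts to $u$ on $1\ot P$, so it is a quasi-isomorphism as well. Thus $P\cong M_K$ in $D(R'_K)$.

The operators $d$ and $\theta$ on $P$ are given by two finite matrices, subject to finitely many equations. So, after inverting an element of $S$, we have $P=P'_K$ for a dg $R'$-module $P'$ which is finitely generated and semi-free over $R$. By i), $P'$ is perfect over $R'$. Two perfect $R'$-modules which are isomorphic over $K$ become isomorphic after inverting one more element of $S$. Hence $M\cong P'$ after this localization.
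\end{proof}

\subsection{Spreading out}

\begin{thm}\label{spread}
Let $X$ be a smooth complex projective variety, $\lambda\in\Pic(X)\ot\C$, and $\cT$ a silting object of $D(\D^\lambda_X)$. Then $X$, $\lambda$ and $\cT$ have models over a finitely generated subring $S\subset\C$ such that $\cT_k$ is a silting object of $D(\D^\lambda_{X_k})$ for every homomorphism from $S$ to a field $k$.
\end{thm}
\begin{proof}
Choose $S$ over which $X$ has a smooth projective model with geometrically connected fibres, and over which $\lambda$ is defined. Let $\cG$ be a perfect generator of $D(\cO_{X_S})$, and write $\D$ for $\D^\lambda_{X_S}$. By (P3), after enlarging $S$, $\cT$ comes from a perfect object $\cT_S$ whose thick closure contains $\D\ot\cG$. So $\cT_S$ and all $\cT_k$ are generators. Put
$$A:=\REnd(\cT_S),\qquad B:=\tau_{\le0}A,\qquad\cE:=\sRHom_\D(\cT_S,\D).$$
Then $\REnd(\cT_k)=A\ot_Sk$, so it suffices to make $A$ connective by inverting an element of $S$. Let $K$ be the fraction field of $S$. Since $A\ot_S\C$ is connective, $B_K\to A_K$ is a quasi-isomorphism.

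We regard $\cE$ as a right module over $B\ot_S\D$. From now on we invert finitely many non-zero elements of $S$ without changing the notation.

\smallskip\noindent\emph{Step 1: $\cE_K$ is perfect over $B_K\ot\cO_{X_K}$.}
Work over $K$. Consider $\D$ as a module over $\D\boxtimes\cO$ on $X\times X$, supported on the diagonal. It is induced from $\cO_\Delta$, so it is perfect. By (P2) it lies in the thick subcategory generated by $\cT\boxtimes\cG$. Apply $\RHom(\cT,\ )$ along the first factor. This functor sends $\cT\boxtimes\cG$ to $A\ot\cG$ and the diagonal module to $\cE$. As $A_K\simeq B_K$, the claim follows.

\smallskip\noindent\emph{Step 2: a finite model of $\cE_K$.}
Cover $X_S$ by finitely many affine open sets $U$ which have \'etale coordinates and on which the twist is trivial. On each of them we have a tower of Ore extensions
$$B^{op}\ot_S\cO(U)=R_0\subset R_1\subset\dots\subset R_n=(B\ot_S\D(U))^{op},$$
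obtained by adjoining the coordinate vector fields one at a time. By Step 1 and Lemma \ref{orelemma} i), $\cE_K(U)$ is perfect over every $(R_j)_K$. In particular $\cE_K$ is perfect over $(B\ot_S\D)_K$. By (P3) there are a perfect right $B\ot_S\D$-module $\cP$ and a morphism
$$u:\cP\to\cE$$
which is an isomorphism over $K$.

Apply Lemma \ref{orelemma} ii) to $\cP(U)$ for the extensions $R_{j-1}\subset R_j$, $j=n,n-1,\dots,1$, in this order. We conclude that $\cP$ is perfect over $B\ot_S\cO_{X_S}$.

\smallskip\noindent\emph{Step 3: $A$ is a retract of a perfect $B$-module.}
Forget the action of $B$. The object $\cE$ is perfect over $\D$. So by (P3) the inverse of $u_K$ extends to a $\D$-linear morphism $v:\cE\to\cP$ with $uv=\mathrm{id}$. Hence $A=R\Gamma(\cE\ot_\D\cT_S)$ is a retract, as a complex of $S$-modules, of
$$N:=R\Gamma(\cP\ot_\D\cT_S).$$

We claim that $N$ is perfect over $B$. Since $\cT_S$ lies in the thick closure of $\D\ot\cG$, it is enough to treat $R\Gamma(\cP\ot_{\cO}\cG)$. By Step 2, as a $B\ot_S\cO_{X_S}$-module $\cP$ lies in the thick closure of $B\ot_S\cG$. So it is enough to treat $B\ot_SR\Gamma(\cG\ot\cG)$. This is perfect because $X_S$ is smooth and projective over $S$.

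\smallskip
Finally, $N_K\simeq A_K$ is connective. By Lemma \ref{top} ii) we may assume that $N$ is connective. Then so is its retract $A$.
\end{proof}

\section{The converse to derived localization}

We combine the two previous sections.

\begin{thm}\label{main}
Let $X$ be a smooth complex projective variety of dimension $n>0$, and let $\lambda\in\Pic(X)\ot\C$. If $D(\D^\lambda_X)$ has a silting object, then $X$ is Fano and $T_X$ is nef and big.
\end{thm}
\begin{proof}
Let $S$ be as in Theorem \ref{spread}. The $\mathbb Q$-algebra $S_{\mathbb Q}$ maps to a number field, and infinitely many primes split completely in that field. So there is a homomorphism $S\to\mathbb F_p$ for some prime $p$. Let $k$ be an uncountable algebraically closed field containing $\mathbb F_p$.

The coefficients of $\lambda$ become images of integers in $k$. Tensoring with a line bundle therefore identifies $D(\D^\lambda_{X_k})$ with $D(\D_{X_k})$. By \cite[Theorem 2.2.3]{BMR}, $\D_{X_k}$ is the direct image of an Azumaya algebra $\cA$ on the cotangent bundle of the Frobenius twist $X_k^{(1)}$. So $D(\D_{X_k})=D(\cA)$. Moreover $X_k^{(1)}\cong X_k$, since $X_k$ is defined over $\mathbb F_p$. By Theorem \ref{spread} and Corollary \ref{cotangent}, $T_{X_k}$ is nef and big. In particular $\zeta^{2n-1}>0$ on $\mathbb P(T_{X_k})$.

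A line bundle which is nef on one geometric fibre of a projective family over $S$ is nef on the geometric generic fibre, by openness of ampleness. Intersection numbers are constant in the family. Thus $T_X$ is nef and $\zeta^{2n-1}>0$ on $\mathbb P(T_X)$, so $T_X$ is also big.

The Schur classes of a nef vector bundle are non-negative, \cite[Theorem 2.5]{DPS}. Now $c_1(X)^n$ is a combination of the Schur classes of degree $n$ with positive integer coefficients, and $\zeta^{2n-1}$ is one of these classes. Hence $-K_X$ is nef and big, and $\chi(\cO_X)=1$ by Kawamata--Viehweg vanishing. A projective manifold with nef tangent bundle either is Fano or has $\chi(\cO_X)=0$, \cite[Proposition 3.10]{DPS}. So $X$ is Fano.
\end{proof}

\begin{rem}
Neither half of the hypothesis can be dropped. Perfect generators exist on every $X$ by (P1). Non-zero perfect objects without self-extensions exist on an elliptic curve by Example \ref{elliptic}.
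\end{rem}

\section{Applications}\label{applications}

\subsection{Flag varieties}
The Campana--Peternell conjecture is the statement
\begin{enumerate}
\item[(CP)] \emph{A complex Fano manifold with nef tangent bundle is a flag variety.}
\end{enumerate}
It is known in dimension at most five, see \cite{Kan17} and the references there. In all dimensions it is Corollary 37.2 of the preprint \cite{Con}, which we use only as a citation.

\begin{cor}\label{flag}
Let $X$ be a smooth complex projective variety and $\lambda\in\Pic(X)\ot\C$. Granting \emph{(CP)} in the dimension of $X$, the following are equivalent:

i) $X$ is a flag variety.

ii) $\Mod(\D^\lambda_X)$ is equivalent to the category of modules over a ring.

iii) $D(\D^\lambda_X)$ is equivalent, as a triangulated category, to the derived category of a ring.

iv) $D(\D^\lambda_X)$ has a silting object.

\noindent In particular, if $R\Gamma:D(\D^\lambda_X)\to D(\Gamma(\D^\lambda_X))$ is an equivalence, then $X$ is a flag variety.
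\end{cor}
\begin{proof}
Let $X=G/P$ and let $\pi:G/B\to G/P$ be the projection. Adding the class of a line bundle to $\lambda$ does not change $\Mod(\D^\lambda_X)$. So we may assume that $\pi^*\lambda$ is regular and dominant. Then $\Gamma$ is exact and faithful on modules for this twist on $G/B$, by \cite{BB81}. Since $R\Gamma(\pi^*\cM)=R\Gamma(\cM)$, the same holds on $X$. Thus $\D^\lambda_X$ is a compact projective generator, and i) implies ii).

Clearly ii) implies iii). Under an equivalence as in iii), the ring itself corresponds to a tilting object, which gives iv). Finally, iv) implies i) by Theorem \ref{main} and (CP).
\end{proof}

\subsection{Differential operators on vector bundles}
The next statement does not use (CP).

\begin{cor}
Let $X$ be a smooth complex projective variety of positive dimension whose tangent bundle is not both nef and big. Let $\cV$ be a vector bundle which generates $D(\cO_X)$, and let $\D_\cV$ be the sheaf of differential operators on $\cV$. Then $H^i(X,\D_\cV)\neq0$ for some $i>0$.
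\end{cor}
\begin{proof}
The dual bundle $\cV^\vee$ also generates, so $\D_X\ot\cV^\vee$ is a perfect generator of $D(\D_X)$. Its derived endomorphism algebra has the cohomology of $\cV\ot\D_X\ot\cV^\vee=\D_\cV$. Apply Theorem \ref{main}.
\end{proof}

For instance, this applies to every tilting bundle on a blow-up of $\mathbb P^2$ in a non-empty finite set, although such a bundle has no higher self-extensions as a coherent sheaf.

\subsection{Cotangent bundles}
Section \ref{azumaya} also gives the classical counterpart of Corollary \ref{flag}.

\begin{cor}
Let $X$ be a smooth complex projective variety. Granting \emph{(CP)} in the dimension of $X$, the category $D(\cO_{T^*X})$ has a tilting object iff $X$ is a flag variety.
\end{cor}
\begin{proof}
Assume that there is a tilting object. By Corollary \ref{cotangent}, with $k=\C$ and $\cA=\cO$, the bundle $T_X$ is nef and big. The last paragraph of the proof of Theorem \ref{main} shows that $X$ is Fano, so (CP) applies. Conversely, $T^*(G/P)$ is a projective symplectic resolution of an affine cone. Such a resolution has a tilting bundle by a theorem of Kaledin, \cite{Kal08}.
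\end{proof}

\end{document}
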